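\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
{\bf\large Maximal Leggett-Garg Violation in Neutrino Oscillation\\ for Any Number of Flavors and Any Gravitational Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\begin{abstract}
In this paper, we determine how large the Leggett-Garg parameter $K_3$ can become for neutrinos with any number of flavors propagating in an arbitrary space-time. If the produced flavor has a mass component of weight $w\geq 1/2$, as the electron neutrino does, the maximum is exactly $1+2w(1-w)$. For every mixing matrix, we prove that the maximum is reached with equal phases in the two intervals and at most three groups of mass eigenstates. Hence gravitational phases never raise the flat space-time maximum. We also find the best bound in terms of $w$ when the mass eigenstates couple to an arbitrary quantum environment; it can be higher for three flavors, but not for two. In the opposite direction, gravitation removes less than $28\%$ of the largest two flavor violation in any stationary metric. On every Schwarzschild ray, more than $73\%$ survives at an explicit energy. No weak field approximation is made.
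\end{abstract}

\section{Introduction}

Neutrino oscillation is one of the few interference phenomena that can extend over a region in which space-time is appreciably curved. The covariant phase of a particle in a gravitational field was given by Stodolsky \cite{stodolsky}. It was applied to neutrinos by Cardall and Fuller \cite{cardall} and by Fornengo {\it et al.} \cite{fornengo}, who showed how the baseline of the usual oscillation formula is modified by the metric.

The coherence behind the oscillation can be examined with the tools of quantum information theory. One of these is the $l_1$-norm \cite{baumgratz}, which was evaluated for neutrinos by Song {\it et al.} \cite{song}. Another is the Leggett-Garg inequality (LGI) $K_3\leq 1$ \cite{lg,review}. For projective two-outcome measurements, quantum mechanics allows values up to the L\"uders bound $K_3=3/2$ in any dimension \cite{budroni}. For two neutrino flavors, the dependence of the violation on the mixing angle is known in closed form \cite{ghs,groth}, and the inequality has been confronted with data \cite{formaggio,groth}. For three flavors, the Leggett-Garg parameters have been studied numerically at given oscillation parameters \cite{gs,naikoo}. Recent work includes a criterion for the violation with optimized qubit observables \cite{jalal,hajipour}, the no-signaling-in-time condition for three flavors \cite{blasone}, and general bounds on Leggett-Garg violations \cite{das,abboud}. To our knowledge, none of these gives the largest $K_3$ allowed by a given mixing matrix with more than two flavors.

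The two subjects were brought together by Ettefaghi, Ramezani Arani and Tabatabaei Lotfi \cite{source}. They considered two flavors moving radially in a weak Schwarzschild field. In numerical examples, they found that gravitation lowers the peaks of $K_3$, and even removes the violation, in some energy intervals, whereas the peaks of the $l_1$-norm keep their height. A later paper treats the resulting puzzle by means of effective distances \cite{rong}.\footnote{The text of Ref. \cite{rong} was not available to us. We claim no novelty for the effective lengths in Eq. (\ref{ell}), which go back to Refs. \cite{cardall,fornengo}, or for their use in explaining the damping.} It is natural to ask whether gravitation can also raise the maximum of $K_3$ when more flavors are present, and how much of the violation a strong field can remove. We aim to answer these questions with exact bounds. The first one is not a simple extension of the two flavor problem, because for three or more flavors the correlations depend on the state and the Bloch sphere picture is lost.

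Sec. \ref{s2} fixes the notation. In Sec. \ref{s3}, we will derive our main results, Eqs. (\ref{main1}) and (\ref{main2}), for the maximum of $K_3$. In Sec. \ref{s4}, the classical field will be replaced by a quantum environment. In Sec. \ref{s5}, we will bound the gravitational damping in a Schwarzschild metric and in a general stationary metric. Sec. \ref{s6} will relate the violation to the $l_1$-norm, and Sec. \ref{s7} contains the conclusion.

\section{Neutrino Oscillation and LGI in Curved Space-Time}\label{s2}

Let a neutrino be produced in the flavor state
\be
\ket{\nu_\alpha}=\sum_{k=1}^N U^*_{\alpha k}\ket{\nu_k},\qquad w_k\equiv|U_{\alpha k}|^2,\qquad w\equiv\max_k w_k .
\ee
Mass eigenstates with $w_k=0$ play no role and are omitted. We consider propagation in vacuum. In the ultrarelativistic semiclassical approximation, $\ket{\nu_k}$ acquires the phase factor $e^{-im_k^2\lambda/2}$, where $\lambda$ is the affine length of the light ray, normalized by $p^\mu=dx^\mu/d\lambda$ \cite{cardall}. We denote by $a_k$ the phase accumulated between the source and the first detector, and by $b_k$ the phase accumulated between the first and the second detector. In a stationary space-time, with the conserved energy $E_0$, we have
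\be
a_k=\frac{m_k^2\ell_1}{2E_0},\qquad b_k=\frac{m_k^2\ell_2}{2E_0},\qquad \ell_i=E_0\lambda_i .
\label{ell}
\ee
The lengths $\ell_i$ depend on the ray and not on $E_0$. In a static metric, $\ell_i=\int\sqrt{g_{tt}}\,dL$, where $L$ is the proper distance along the ray. Thus equal proper distances give $\ell_1=\ell_2$ in flat space-time, but in general not in curved space-time.

As in Refs. \cite{naikoo,source}, the first of the three measurements is at the source, and we take $\hat Q=2\ket{\nu_\alpha}\bra{\nu_\alpha}-1$. In the Heisenberg picture, $\hat Q_j=2\hat P_j-1$ and $\hat P_j=\ket{\psi_j}\bra{\psi_j}$, where
\be
\ket{\psi_1}=\ket{\nu_\alpha},\quad
\ket{\psi_2}=\sum_kU^*_{\alpha k}e^{ia_k}\ket{\nu_k},\quad
\ket{\psi_3}=\sum_kU^*_{\alpha k}e^{i(a_k+b_k)}\ket{\nu_k}.
\ee
The correlations of successive projective measurements are $C_{ij}=\frac12\bra{\psi_1}\{\hat Q_i,\hat Q_j\}\ket{\psi_1}$ \cite{fritz}, and $K_3=C_{12}+C_{23}-C_{13}$. Expanding in the projectors gives
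\be
F\equiv K_3-1=4\re\bra{\psi_1}\hat P_2\hat P_3\ket{\psi_1}-4\bra{\psi_1}\hat P_3\ket{\psi_1}.
\label{Fgeneral}
\ee
In terms of the overlaps $\langle\psi_1|\psi_2\rangle$, $\langle\psi_2|\psi_3\rangle$ and $\langle\psi_1|\psi_3\rangle$, namely
\be
A=\sum_kw_ke^{ia_k},\qquad B=\sum_kw_ke^{ib_k},\qquad D=\sum_kw_ke^{i(a_k+b_k)},
\ee
this becomes
\be
F=4\re(AB\bar D)-4|D|^2=|AB|^2-|AB-2D|^2 ,
\label{F}
\ee
where a bar denotes complex conjugation. Notice that $F$ is unchanged by a common shift of the $a_k$, by a common shift of the $b_k$, and by the exchange of the two sets of phases. We define $K_3^{\max}$ as the maximum of $K_3$ over all real $a_k$ and $b_k$. It is an upper bound for every metric, ray, energy and position of the detectors.

Suppose that $(a_k,b_k)=(a,b)$ for a group of mass eigenstates of total weight $p$, and $(a_k,b_k)=(0,0)$ for the others. Then we recover the known two flavor expression, with $\sin^22\theta=4p(1-p)$:
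\be
F=4p(1-p)f(a,b),
\label{two}
\ee
\be
f(a,b)=\cos a+\cos b-\cos(a+b)-1=\tfrac12-\tfrac12\left|e^{-ia}+e^{ib}-1\right|^2 .
\label{f}
\ee
Choosing $a=b=\pi/3$, we see that
\be
K_3^{\max}\geq1+2p(1-p)
\label{lower}
\ee
whenever $p$ is a sum of some of the weights.

We will need one more form of $F$. Put $c=|D|$. If $c=0$ or $c=1$, Eq. (\ref{F}) gives $F\leq0$, so we assume $0<c<1$. Let $\ket{\tilde\psi_3}=(\bar D/c)\ket{\psi_3}$, so that $\langle\psi_1|\tilde\psi_3\rangle=c$. The vectors $\ket{\psi_\pm}=(\ket{\psi_1}\pm\ket{\tilde\psi_3})/\sqrt{2(1\pm c)}$ are orthonormal, and their projectors $\hat P_\pm$ satisfy
\begin{align}
\hat P_1+\hat P_3&=(1+c)\hat P_++(1-c)\hat P_-,\label{P13}\\
\hat T\equiv\ket{\psi_1}\bra{\tilde\psi_3}+\ket{\tilde\psi_3}\bra{\psi_1}&=(1+c)\hat P_+-(1-c)\hat P_- .\label{T}
\end{align}
With $t=\bra{\psi_2}\hat T\ket{\psi_2}=2\re(AB\bar D)/c$, we obtain
\be
F=2ct-4c^2\leq2c(1-c)\leq\tfrac12 .
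\label{Fct}
\ee
The last inequality is the L\"uders bound.

\section{Maximum of $K_3$ for an Arbitrary Number of Flavors}\label{s3}

In this section, we maximize Eq. (\ref{F}) over all phases. The cases $w\geq1/2$ and $w<1/2$ need different arguments.

\subsection{Flavors with a dominant mass component}

Let $w\geq1/2$ and put $z=2w-1$. We will show that $F\leq(1-z^2)/2=2w(1-w)$. For $z=0$ this is Eq. (\ref{Fct}), and for $z=1$ we have $F=0$, so we take $0<z<1$. The triangle inequality gives $c\geq w-(1-w)=z$.

Let $\ket{e}$ be the mass eigenstate of weight $w$. All three $\ket{\psi_j}$ satisfy $|\langle e|\psi_j\rangle|^2=w$. We take this constraint on $\ket{\psi_2}$ into account with the Lagrange multiplier $2z$, and define
\be
\hat H_0=\Lambda-2c\hat T,\qquad \hat H=\hat H_0+2z\ket{e}\bra{e},\qquad \Lambda=4c^2+\tfrac12(1+z)(1-3z).
\ee
By Eq. (\ref{Fct}),
\be
\bra{\psi_2}\hat H\ket{\psi_2}=\Lambda-F-4c^2+z(1+z)=\tfrac12(1-z^2)-F .
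\ee
Therefore, it is enough to prove that $\hat H\geq0$.

The eigenvalues of $\hat H_0$ are $\tau_+=\Lambda-2c(1+c)$ on $\ket{\psi_+}$, $\tau_-=\Lambda+2c(1-c)$ on $\ket{\psi_-}$, and $\Lambda$ on their orthogonal complement. Since $c\geq z$, we have $2\Lambda\geq5z^2-2z+1>0$, and so $\tau_->0$ as well. If $\tau_+\geq0$, there is nothing to prove. Let $\tau_+<0$. Then $\hat H\geq\hat H_0$ has at least $N-1$ positive eigenvalues, and we only need $\det\hat H\geq0$. The determinant formula for a rank one perturbation gives $\det\hat H=\Delta\det\hat H_0$, where
\be
\Delta=1+2z\left(\frac{q_+}{\tau_+}+\frac{q_-}{\tau_-}+\frac{q_0}{\Lambda}\right),\qquad
q_\pm=|\langle\psi_\pm|e\rangle|^2,\quad q_0=1-q_+-q_- .
\ee
As $\det\hat H_0<0$, we have to show that $\Delta\leq0$.

The expectation value of Eq. (\ref{P13}) in $\ket{e}$ is $(1+c)q_++(1-c)q_-=1+z$. Since $q_-\geq0$ and $q_0\geq0$, the point $(q_+,q_-,q_0)$ lies on a line segment. The function $\Delta$ is affine on this segment, so it suffices to examine the two ends.

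\begin{itemize}
\item At the end $q_0=0$, we have $q_\pm=(c\pm z)/2c$. Using $\tau_\pm=\Lambda-2c^2\mp2c$, we find
\be
\tau_+\tau_-\Delta=(\Lambda-2c^2+z)^2+3z^2-4c^2=\tfrac14\left(4c^2-3z^2-1\right)^2\geq0 .
\ee
Since $\tau_+\tau_-<0$, this gives $\Delta\leq0$.

\item At the end $q_-=0$, we have $q_+=(1+z)/(1+c)$ and $q_0=(c-z)/(1+c)$. Then
\be
4\Lambda\tau_+\Delta=4\Lambda(\tau_++2z)-16zc(c-z).
\ee
We introduce $u=1-c\geq0$ and $v=c-z\geq0$, so that $z+u+v=1$. In these variables,
\begin{align*}
2\Lambda&=4z^2+16zv+8v^2+(u+v)^2,\\
2(\tau_++2z)&=(u-v)^2+4zv,\\
c(c-z)&=v(z+v)(z+u+v).
\end{align*}
Multiplying out and collecting the terms proportional to $z^2$, we obtain
\be
4\Lambda\tau_+\Delta=4z^2(u-3v)^2+\left[20zv+8v^2+(u+v)^2\right](u-v)^2+16zv^3 .
\ee
Every term on the right is nonnegative and $\Lambda\tau_+<0$. Hence again $\Delta\leq0$.
\end{itemize}

This proves that $\hat H\geq0$. The bound is attained, by Eq. (\ref{lower}) with $p=w$. Consequently, for any number of flavors,
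\be
\boxed{\,K_3^{\max}=1+2w(1-w)\qquad\text{if}\quad w=\max_k|U_{\alpha k}|^2\geq\tfrac12 .\,}
\label{main1}
\ee

\subsection{Flavors without a dominant mass component}

Now let $w<1/2$. Some group of mass eigenstates has a total weight in $[1/3,2/3]$. Indeed, either a single weight is at least $1/3$, or we add weights until their sum first reaches $1/3$. We fix phases at which $F$ has its global maximum. By Eq. (\ref{lower}), $F\geq4/9$.

Eq. (\ref{Fct}) then restricts $c$ and gives $t=2c+F/(2c)\geq2\sqrt F$. Also, $t\leq2|AB|\leq|A|^2+|B|^2\leq1+c$, where the last step follows from Eq. (\ref{P13}). Together with the second form of Eq. (\ref{F}), these relations yield
\be
\tfrac13\leq c\leq\tfrac23,\qquad t\geq\tfrac43,\qquad \tfrac23\leq|AB|\leq\tfrac56,\qquad|AB-2D|\leq\tfrac12 .
\label{apriori}
\ee

We define the angles $x_k=a_k+\arg(B\bar D)$ and $y_k=b_k+\arg(A\bar D)$, which are unaffected by common shifts of the phases. The conditions $\partial F/\partial a_k=\partial F/\partial b_k=0$ read
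\be
c|B|\sin x_k=c|A|\sin y_k=-\im\left[e^{i(a_k+b_k)}(\bar A\bar B-2\bar D)\right].
\label{stat}
\ee
Therefore the numbers
\be
S_k=|B|e^{ix_k}+|A|e^{-iy_k}=|B|\cos x_k+|A|\cos y_k
\ee
are real. The main step is to prove that all of them are positive. We assume that $S\equiv S_k\leq0$ for some $k$, put $\epsilon=w_k$, and derive a contradiction.

First, $\epsilon$ has to be small. From the definition of $\hat T$, one finds $\bra{\nu_j}\hat T\ket{\psi_2}=S_j\langle\nu_j|\psi_2\rangle$ for every $j$. Hence $\sum_jw_jS_j=t$ and $\sum_jw_jS_j^2=t^2+V$, where $V$ is the variance of $\hat T$ in $\ket{\psi_2}$. By Eq. (\ref{T}), $(\hat T-c)^2\leq1$, so that
\be
V\leq1-(t-c)^2=1-\left(c+\frac F{2c}\right)^2\leq1-2F\leq\tfrac19 .
\ee
Since $t\leq\sum_{j\neq k}w_jS_j$, the Cauchy-Schwarz inequality gives $t^2\leq(1-\epsilon)(t^2+V)$. Thus
\be
\epsilon\leq\frac{V}{t^2+V}\leq\frac1{17}.
\label{small}
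\ee

Next, we shift the phases so that $a_k=b_k=0$, and then vary only these two phases. This replaces $A$, $B$ and $D$ by $A+\epsilon(X-1)$, $B+\epsilon(Y-1)$ and $D+\epsilon(XY-1)$, with $|X|=|Y|=1$. Substitution in Eq. (\ref{F}) gives exactly
\be
F(X,Y)=\text{const}+4\epsilon\re(g_1X+g_2Y+g_3XY),
\ee
where
\begin{align*}
g_1&=B\bar D-\epsilon(B-\bar A+\bar D),\qquad g_2=A\bar D-\epsilon(A-\bar B+\bar D),\\
g_3&=\bar A\bar B-2\bar D+\epsilon(2+\bar D-\bar A-\bar B).
\end{align*}
This function is maximal at $X=Y=1$, and so $\im g_1=\im g_2=-\im g_3$. It follows that the Hermitian matrix
\be
\Omega=\begin{pmatrix}\re(g_1+g_3)&-g_1&-g_3\\-\bar g_1&\re(g_1+g_2)&-g_2\\-\bar g_3&-\bar g_2&\re(g_2+g_3)\end{pmatrix}
\ee
annihilates the vector $(1,1,1)$. Its quadratic form on $(1,X,XY)$ equals $[F(1,1)-F(X,Y)]/2\epsilon$. Hence the form is nonnegative on every vector whose three entries have the same modulus. Any three noncollinear complex numbers lie on a circle, and subtracting its center from all three entries does not change the form. By continuity, $\Omega\geq0$.

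Let $s=\re(g_1+g_2)=g_1+\bar g_2$. The positivity of $\Omega$ gives $s\geq0$ and $|g_i|^2\leq s\re(g_i+g_3)$ for $i=1,2$. By the parallelogram law,
\be
|g_1-\bar g_2|^2=2|g_1|^2+2|g_2|^2-s^2\leq s^2+4s\re g_3 .
\label{minor}
\ee
We now estimate the two sides. Write $D=ce^{i\sigma}$, so that $S=Be^{-i\sigma}+\bar Ae^{i\sigma}$, and put $W=Be^{-i\sigma}-\bar Ae^{i\sigma}$. Since $B-\bar A=W\cos\sigma+iS\sin\sigma$, we have
\be
s=c(S-2\epsilon\cos\sigma),\qquad g_1-\bar g_2=(c-2\epsilon\cos\sigma)W+2i\epsilon(c-S)\sin\sigma .
\ee
The conditions $s\geq0$ and $S\leq0$ imply $\cos\sigma\leq0$, $|S|\leq2\epsilon$ and $s\leq2\epsilon c$. From Eqs. (\ref{apriori}) and (\ref{small}), we get $c-S\leq2c$ and
\[
|W|^2=2|A|^2+2|B|^2-S^2\geq\tfrac83-\tfrac4{289}>\left(\tfrac85\right)^2 .
\]
Consequently,
\be
|g_1-\bar g_2|\geq\left(\tfrac85-\tfrac4{17}\right)c>\tfrac43c,\qquad \re g_3\leq\tfrac12+\tfrac4{17}<\tfrac34 .
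\ee
Eq. (\ref{minor}) now requires $\frac{16}9c^2<\frac4{289}c^2+\frac6{17}c$, which forces $c<1/4$. This contradicts Eq. (\ref{apriori}). Thus $S_k>0$ for all $k$.

We can now compare the two intervals. By the exchange symmetry of $F$, we may assume $\kappa\equiv|A|/|B|\leq1$. Eq. (\ref{stat}) implies
\be
S_k\left(|B|\cos x_k-|A|\cos y_k\right)=|B|^2-|A|^2\geq0 .
\label{difference}
\ee
The bracket is therefore nonnegative, and adding $S_k$ to it shows that $\cos x_k>0$. Hence $x_k=\arcsin(\kappa\sin y_k)$ modulo $2\pi$. If $\kappa<1$, the derivative of the periodic function $\arcsin(\kappa\sin y)$ is at most $\kappa$ in modulus, so this function does not increase distances on the circle. Then
\be
|A|^2=\sum_{j,k}w_jw_k\cos(x_j-x_k)\geq\sum_{j,k}w_jw_k\cos(y_j-y_k)=|B|^2,
\ee
which is incompatible with $\kappa<1$. Thus $|A|=|B|$, and Eqs. (\ref{stat}) and (\ref{difference}) give $x_k=y_k\in(-\pi/2,\pi/2)$. In other words, $a_k=b_k$ for all $k$, up to a common shift.

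Finally, we count the distinct phases. By Eq. (\ref{stat}), every $x_k$ solves $c|B|\sin x+\im(\gamma e^{2ix})=0$ with the same constant $\gamma$. Hence every $\zeta=e^{ix_k}$ is a root of
\be
\gamma\zeta^4+c|B|(\zeta^3-\zeta)-\bar\gamma
\ee
in the half plane $\re\zeta>0$. If there were four such roots, the Gauss-Lucas theorem would place the zeros of the second derivative in that half plane too. But the second derivative vanishes at $\zeta=0$. So the $x_k$ take at most three values.

Let $\phi_1,\phi_2,\phi_3$ be these values and $p_1,p_2,p_3$ the total weights of the corresponding groups. Inserting $A=B$ and $A^2-D=-\sum_{i<j}p_ip_j(e^{i\phi_i}-e^{i\phi_j})^2$ in Eq. (\ref{F}), we arrive at
\be
\boxed{\,K_3^{\max}=1+16\max\sum_{1\leq i<j\leq3}p_ip_j\sin^2\frac{\phi_i-\phi_j}2\sum_{l=1}^3p_l\cos(\phi_i+\phi_j-2\phi_l).\,}
\label{main2}
\ee
The maximum is over the divisions of the mass eigenstates into three groups, which may be empty, and over the two relative angles. By Eq. (\ref{main1}), this formula holds for $w\geq1/2$ as well, and therefore for every mixing matrix.

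\subsection{Consequences}

Several conclusions can be drawn from Eqs. (\ref{main1}) and (\ref{main2}).

\begin{itemize}
\item The maximum is always reached with $a_k=b_k$, which is the situation of equally spaced detectors in flat space-time. To express this in terms of energy, we use Kronecker's theorem: if $\omega_1,\ldots,\omega_n$ are linearly independent over the rationals, the points $x(\omega_1,\ldots,\omega_n)$ with $x>0$ are dense modulo $2\pi$. Suppose that the splittings $\Delta m^2_{k1}$, $k\geq2$, are rationally independent, as is generically the case. With the phases of Eq. (\ref{ell}), we then have
\be
\sup_{E_0}K_3^{\rm curved}\leq\sup_{E_0}K_3^{\rm flat}=K_3^{\max}.
\label{curvedflat}
\ee
Moreover, equality holds for all ratios $\ell_2/\ell_1$ outside a countable set, since the numbers $\Delta m^2_{k1}\ell_i$ are then rationally independent. These suprema may require many oscillation lengths. Bounds at a definite energy are given in Sec. \ref{s5}.

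\item The L\"uders bound is reached if and only if some of the $|U_{\alpha k}|^2$ add up to exactly $1/2$. Sufficiency follows from Eq. (\ref{lower}). Conversely, equality in Eq. (\ref{Fct}) requires $c=1/2$ and $\ket{\psi_2}\propto\ket{\psi_+}$. Comparing the moduli of the components gives $|1+e^{i\sigma_k}|^2=3$ for $\sigma_k=a_k+b_k-\arg D$, that is, $\sigma_k=\pm\pi/3$. Since $\sum_kw_k\sin\sigma_k=0$, the two signs carry equal weight.

\item For the electron neutrino, $|U_{e1}|^2\simeq0.68$ gives $K_3^{\max}\simeq1.435$. This value does not depend on how the remaining weight is shared, even if sterile states exist. For a muon neutrino with $|U_{\mu3}|^2=0.55$, we get $K_3^{\max}=1.495$.

\item For $w<1/2$, three groups can really be needed. With $w_1=w_2=w_3=1/3$, two groups give at most $F=4/9$, whereas the angles $(-\phi,0,\phi)$ with $\cos\phi=4/5$ give $F=2704/5625\simeq0.481$.

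\item If the phases are random, with the same distribution in the three correlations, $K_3$ is an average of Eq. (\ref{F}) plus one. Thus $K_3\leq K_3^{\max}$ also holds for energy averaging, for incoherent sums over lensed paths, and for classical metric fluctuations with arbitrary correlations.
\end{itemize}

\section{LGI beyond the Semiclassical Approximation}\label{s4}

So far, gravitation has acted through phases. We now assume only that it does not convert one mass eigenstate into another. The remaining degrees of freedom, such as position, spin or a quantized field, form an environment with an arbitrary Hilbert space. The evolution up to the $j$th measurement is $\sum_k\ket{\nu_k}\bra{\nu_k}\otimes\hat V^{(j)}_k$, with arbitrary unitary operators $\hat V_k^{(j)}$ for $j=2,3$. The initial state is $\ket{\psi_1}=\ket{\nu_\alpha}\otimes\ket{\eta}$, and mixed states of the environment are covered by linearity. The projectors $\hat P_j$ no longer have rank one, but Eq. (\ref{Fgeneral}) is still valid.

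Let $1/2<w<1$ and $\hat Z=2\ket{e}\bra{e}-1$. In the flavor space, $\frac12\{\hat Z,\hat Q\}$ equals $z$ on the plane spanned by $\ket{e}$ and $\ket{\nu_\alpha}$, and $1$ on its complement. Since $\hat Z$ commutes with the evolution,
\be
\tfrac12\{\hat Z,\hat Q_j\}\geq z,
\label{anti}
\ee
with equality for two flavors. In the latter case, the vector $(\hat Q_1-\hat Q_2+\hat Q_3)\ket{\psi_1}$ has an overlap of real part $z$ with the unit vector $\hat Z\ket{\psi_1}$. Its squared norm is $3-2K_3$. Therefore $K_3\leq(3-z^2)/2=1+2w(1-w)$ for two flavors in any environment.

For more flavors, we define $\ket{\psi_2}$ and $\ket{\psi_3}$ by normalizing $\hat P_2\ket{\psi_1}$ and $\hat P_3\ket{\psi_1}$. If either vector vanishes, $F\leq0$. Otherwise Eqs. (\ref{T}) and (\ref{Fct}) hold with $c=\langle\psi_1|\psi_3\rangle$, and we may again assume $c<1$. Each $\ket{\psi_j}$ lies in the range of $\hat P_j$, so $\bra{\psi_j}\hat Z\ket{\psi_j}=z$. As $\hat Q_3\ket{\psi_1}=2c\ket{\psi_3}-\ket{\psi_1}$, Eq. (\ref{anti}) gives $\re\bra{\psi_1}\hat Z\ket{\psi_3}\geq z/c$. Hence $c\geq z$ and
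\be
z_+\equiv\bra{\psi_+}\hat Z\ket{\psi_+}\geq\frac{z+z/c}{1+c}=\frac zc .
\ee
The Cauchy-Schwarz inequality in the two eigenspaces of $\hat Z$ yields
\be
2|\langle\psi_2|\psi_+\rangle|^2\leq1+zz_++\sqrt{(1-z^2)(1-z_+^2)} .
\ee
The right hand side decreases for $z_+\geq z$, so we may replace $z_+$ by $z/c$. Using $t\leq(1+c)|\langle\psi_2|\psi_+\rangle|^2$, we obtain
\be
K_3\leq1+\max_{z\leq c\leq1}{\cal F}(c),\qquad
{\cal F}(c)=(1+c)\left[c+z^2+\sqrt{(1-z^2)(c^2-z^2)}\right]-4c^2 .
\label{env}
\ee

This bound is attained by three flavors with $w_1=w$, $w_2=w_3=(1-w)/2$ and a two level environment. The maximizing $c$ lies strictly between $z$ and $1$, because ${\cal F}(z)>0={\cal F}(1)$ and ${\cal F}$ has infinite slope at $c=z$. Consider the triangle with sides $w$, $1-w$ and $c$. Let $\chi\leq\chi'$ be its angles opposite to $1-w$ and $w$, so that
\be
w\sin\chi=(1-w)\sin\chi',\qquad w\cos\chi+(1-w)\cos\chi'=c .
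\ee
We put $(\vartheta_k)=(-\chi,\chi',\chi')$ and $(\varphi_k)=(0,\varphi,-\varphi)$, where $\cos\varphi=\cos(\chi'/2)/\cos(\chi/2)$. With $\ket{\eta}=(1,0)^T$ and the plane rotations $R(\vartheta)$, we choose
\be
\hat V_k^{(2)}={\rm diag}(1,e^{i\varphi_k})\,R(-\vartheta_k/2),\qquad \hat V_k^{(3)}=R(-\vartheta_k).
\ee
Then $\sum_kw_k\hat V^{(3)}_k\ket{\eta}=c\ket{\eta}$ and $\sum_kw_k\hat V_k^{(2)}\ket{\eta}=A\ket{\eta}$, where $A=\sum_kw_k\cos(\vartheta_k/2)$. Thus
\[
\hat P_2\ket{\psi_1}=A\sum_kU^*_{\alpha k}\ket{\nu_k}\otimes R(\vartheta_k/2)\ket{\eta},\qquad
\hat P_3\ket{\psi_1}=c\sum_kU^*_{\alpha k}\ket{\nu_k}\otimes R(\vartheta_k)\ket{\eta},
\]
and Eq. (\ref{Fgeneral}) gives $F=4cA^2-4c^2$. The half angle formulas of the triangle,
\be
\cos^2\frac\chi2=\frac{(1+c)(c+z)}{4wc},\qquad\cos^2\frac{\chi'}2=\frac{(1+c)(c-z)}{4(1-w)c},
\ee
turn this into $F={\cal F}(c)$.

The bound (\ref{env}) is strictly larger than Eq. (\ref{main1}). Indeed, at $c_0=\frac12\sqrt{1+3z^2}$,
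\be
{\cal F}(c_0)=2w(1-w)+(1-c_0)\left(c_0-\frac{1+z^2}2\right),
\ee
and the last term is positive because $4c_0^2-(1+z^2)^2=z^2(1-z^2)$. Hence, with three flavors, a quantum environment can produce a violation that no distribution of classical phases can produce. The general idea of detecting noncommuting couplings through repeated measurements on a probe appears in Ref. \cite{sakuldee}. We do not claim that the coupling constructed here occurs in a known gravitational system.

\section{LGI in Radial and Nonradial Propagation in a Schwarzschild Metric}\label{s5}

We return to the phases of Eq. (\ref{ell}) and ask how much of the violation can be lost. For two flavors, $K_3=1+\sin^22\theta\,f(a,b)$, with $a=|\Delta m^2|\ell_1/2E_0$ and $b=|\Delta m^2|\ell_2/2E_0$. We can write
\be
f(a,b)=2\cos\frac{a+b}2\left(\cos\frac{a-b}2-\cos\frac{a+b}2\right)\leq\frac12\cos^2\frac{a-b}2 .
\label{beat}
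\ee
Thus, for $\ell_1\neq\ell_2$, the peaks of $K_3$ are suppressed in some energy intervals, as observed in Ref. \cite{source}, by an envelope which is periodic in $1/E_0$. The range of $K_3$ depends on the metric only through the ratio $\ell_2/\ell_1$, which we now bound.

Consider any light ray in the region $r>2GM$ of the Schwarzschild metric. The source and the detectors are at the proper distances $L=0$, $L_p$ and $2L_p$ along the ray. Let $y=2GM/r$ and $n=\sqrt{g_{tt}}=\sqrt{1-y}$. If $J$ is the angular momentum, the geodesic equation gives $(dr/dL)^2=n^2(1-J^2n^2/E_0^2r^2)$. Since $dn/dr=GM/(nr^2)$,
\be
\left(4GM\frac{dn}{dL}\right)^2=h(y)\equiv y^4\left[1-\beta y^2(1-y)\right],\qquad\beta=\left(\frac J{2GME_0}\right)^2 .
\ee

Suppose that the ray contains a point with $y_0>3/4$. We first show that $h(y)\leq h(y_0)$ at all its points with $y\leq y_0$. For $y\geq2/3$, both factors of $h$ are nondecreasing, and the claim follows. The region $y<2/3$ can be reached only if $h(2/3)\geq0$, that is, $\beta\leq27/4$. There it is enough to show that $h(y)\leq h(3/4)$. This inequality is affine in $\beta$ and is obvious for $\beta=0$. For $\beta=27/4$ and $y\leq2/3$,
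\be
h(y)=\left[y^2\left(1-\tfrac32y\right)\right]^2(1+3y)\leq3\left(\tfrac{16}{243}\right)^2<\tfrac{1053}{65536}=h\left(\tfrac34\right).
\ee

Next, we show that $n(2L)<2n(L)$ for $0<L\leq L_p$. This is immediate if $n(L)\geq1/2$. Otherwise the point $L$ has $y>3/4$ and lies inside the photon sphere, where $d^2r/d\lambda^2=J^2(r-3GM)/r^4\leq0$. There are two cases.
\begin{itemize}
\item If the neutrino is not moving outwards at $L$, then $r$ does not increase afterwards, and $n(2L)\leq n(L)$.
\item If it is moving outwards, it has done so since the source. By the monotonicity of $h$, we have $n'\geq n'(L)$ on $[0,L]$, and so $n(L)>Ln'(L)$. At later points with $n\geq n(L)$, the preceding paragraph gives $|n'|\leq n'(L)$. Therefore $n(2L)\leq n(L)+Ln'(L)<2n(L)$.
\end{itemize}
Integrating, we get $\ell_1+\ell_2=2\int_0^{L_p}n(2L)\,dL<4\ell_1$. The same argument applies to the reversed ray, and so
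\be
\frac13<\frac{\ell_2}{\ell_1}<3
\label{ratio}
\ee
for every impact parameter and every field strength. The limits cannot be improved. They are approached by short radial paths that begin or end at the horizon, where $n$ is proportional to the proper distance from it.

Now we choose $E_0=3|\Delta m^2|(\ell_1+\ell_2)/4\pi$, so that $a+b=2\pi/3$. Then $f=\cos\frac{a-b}2-\frac12$ by Eq. (\ref{beat}), and $|a-b|<\pi/3$ by Eq. (\ref{ratio}). Consequently,
\be
K_3>1+\frac{\sqrt3-1}2\sin^22\theta
\label{floor}
\ee
for any nonzero mixing. More than $\sqrt3-1\simeq73\%$ of the largest violation is thus present within the first oscillation. For $\theta=0.59$, the value used in Ref. \cite{source}, this gives $K_3>1.31$, to be compared with $K_3^{\max}\simeq1.43$.

The estimate extends to three flavors. Put $\bar m^2=(w_1m_1^2+w_2m_2^2)/(w_1+w_2)$, use $\Delta m^2=m_3^2-\bar m^2$ in the choice of $E_0$, and let $\mu=|\Delta m^2_{21}/\Delta m^2|$. We compare with the two group case in which $m_1^2$ and $m_2^2$ are both replaced by $\bar m^2$. The changes of first order cancel. By $|e^{ix}-1-ix|\leq x^2/2$, the overlap $D$ changes by at most
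\be
\delta=\frac{w_1w_2}{2(w_1+w_2)}\left(\frac{2\pi\mu}3\right)^2\leq\frac{\pi^2}{18}(1-w_3)\mu^2 .
\ee
The changes of $A$ and $B$ are at most $\delta\,\ell_i^2/(\ell_1+\ell_2)^2$, and their sum is at most $\delta$. Hence Eq. (\ref{F}) changes by at most $16\delta$, and
\be
K_3>1+2(\sqrt3-1)\,w_3(1-w_3)-9(1-w_3)\mu^2 .
\ee
For a muon neutrino with $0.4\leq w_3\leq0.6$ and $\mu\leq1/30$, this gives $K_3>1.34$ on every Schwarzschild ray.

Finally, let us allow any stationary metric and any positions of the detectors, so that $\ell_2/\ell_1$ is an arbitrary positive number. We consider two flavors. If the ratio is irrational, $\sup_{E_0}f=1/2$ by Kronecker's theorem. Otherwise, using the symmetry of $f$, we write $(a,b)=(px,qx)$ with coprime integers $p\geq q\geq1$ and $x\propto1/E_0$.
\begin{itemize}
\item If $p\leq3q$, the choice $a+b=2\pi/3$ gives $f\geq(\sqrt3-1)/2$, as above.
\item By Eq. (\ref{f}), $f(\pi/3,\pi/3+\phi)=\cos\phi-1/2$. The values of $x$ with $a=\pi/3$ modulo $2\pi$ realize every $\phi$ congruent to $(q-p)\pi/3p$ modulo $2\pi/p$. For $p\geq6$ one of these has $|\phi|\leq\pi/6$, and for $(p,q)=(5,1)$ we can take $\phi=2\pi/15$. Again $f\geq(\sqrt3-1)/2\simeq0.366$.
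\item The only remaining pair is $(4,1)$. Here $f=4\xi(1-\xi^2)(4\xi^2-2\xi-1)$, with $\xi=\cos x$. This quintic has five simple roots in $[-1,1]$, and so it has exactly two local maxima. They are at $\xi\simeq-0.163$ and $\xi\simeq0.915$, with the values $0.3603$ and $0.309$.
\end{itemize}
Therefore, in every stationary space-time,
\be
\sup_{E_0}K_3\geq1+f_*\sin^22\theta,\qquad f_*=\max_{|\xi|\leq1}4\xi(1-\xi^2)(4\xi^2-2\xi-1)\simeq0.3603 .
\label{universal}
\ee
For nonzero mixing, equality holds exactly when $\ell_2/\ell_1$ is $4$ or $1/4$.

\section{Relation between the LGI Violation and the $l_1$-norm}\label{s6}

In Ref. \cite{source}, the different behavior of $K_3$ and of the $l_1$-norm was taken to show that they are independent criteria. Although neither determines the other, they constrain each other quantitatively. In the plane wave approach, the $l_1$-norm in the flavor basis at the second detector is ${\cal C}=\big(\sum_\beta\sqrt{P_{\alpha\beta}}\big)^2-1$. Since $P_{\alpha\alpha}=c^2$ and $\sum_{\beta\neq\alpha}\sqrt{P_{\alpha\beta}}\geq\sqrt{1-c^2}$, we have ${\cal C}\geq2c\sqrt{1-c^2}$.

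If $K_3>1$, Eq. (\ref{Fct}) confines $c$ between $c_\pm=\frac12(1\pm\sqrt{3-2K_3})$. As $c_-^2+c_+^2\leq1$, the smallest value of $c^2(1-c^2)$ on this interval is at $c_-$. Hence, for any metric and any number of flavors,
\be
{\cal C}\geq2c_-\sqrt{1-c_-^2}.
\ee
This is the best bound in terms of $K_3$ alone. It is attained by two maximally mixed flavors with $\pi/3\leq a=b<\pi/2$.

The maximum of $K_3$ is instead governed by the coherence in the mass basis. Let us divide the mass eigenstates into two groups with weights $p$ and $1-p$. In the basis formed by the two normalized projections of the state, its $l_1$-norm is $2\sqrt{p(1-p)}$. We denote by ${\cal C}_m$ the largest value of this quantity over all divisions. It is unchanged by gravitational phases. For $w\geq1/2$, we have ${\cal C}_m^2=4w(1-w)$, and Eq. (\ref{main1}) becomes
\be
K_3^{\max}=1+\tfrac12\,{\cal C}_m^2 .
\ee
For $w<1/2$, the division with $p\in[1/3,2/3]$ gives ${\cal C}_m^2\geq8/9$. Combining this with Eqs. (\ref{lower}) and (\ref{Fct}), we find for every mixing matrix
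\be
\tfrac12\,{\cal C}_m^2\leq K_3^{\max}-1\leq\tfrac9{16}\,{\cal C}_m^2 .
\ee

\section{Conclusion}\label{s7}

We have obtained exact limits on the effect of gravitation on the LGI in neutrino oscillation. When one mass eigenstate carries at least half of the flavor state, the maximum of $K_3$ is $1+2w(1-w)$ for any number of flavors. For a general mixing matrix, the maximum is that of a problem with at most three effective flavors and equal intervals. As a result, gravitational phases cannot raise it above its flat space-time value. A quantum environment can raise it for three flavors, up to the bound (\ref{env}), but cannot do so for two.

The damping reported in Ref. \cite{source} is also limited. For two flavors, at least $72\%$ of the largest violation remains at some energy in every stationary metric. On every Schwarzschild ray, more than $73\%$ remains within the first oscillation, and a corresponding bound holds for three flavors. In addition, every violation implies a definite amount of flavor coherence at the second detector.

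As in the earlier studies, the successive flavor measurements are an idealization. We have considered propagation in vacuum and measurements of the flavor in which the neutrino is produced. For $w<1/2$, Eq. (\ref{main2}) still contains a maximization over two angles, for which we have no closed form. Matter effects and the inequalities with more than three measurements are left for future work.

\begin{thebibliography}{99}
\bibitem{stodolsky} L. Stodolsky, Gen. Rel. Grav. {\bf 11}, 391 (1979).
\bibitem{cardall} C. Y. Cardall and G. M. Fuller, Phys. Rev. D {\bf 55}, 7960 (1997).
\bibitem{fornengo} N. Fornengo, C. Giunti, C. W. Kim and J. Song, Phys. Rev. D {\bf 56}, 1895 (1997).
\bibitem{baumgratz} T. Baumgratz, M. Cramer and M. B. Plenio, Phys. Rev. Lett. {\bf 113}, 140401 (2014).
\bibitem{song} X.-K. Song, Y. Huang, J. Ling and M.-H. Yung, Phys. Rev. A {\bf 98}, 050302 (2018).
\bibitem{lg} A. J. Leggett and A. Garg, Phys. Rev. Lett. {\bf 54}, 857 (1985).
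\bibitem{review} C. Emary, N. Lambert and F. Nori, Rep. Prog. Phys. {\bf 77}, 016001 (2014).
\bibitem{budroni} C. Budroni, T. Moroder, M. Kleinmann and O. G\"uhne, Phys. Rev. Lett. {\bf 111}, 020403 (2013).
\bibitem{ghs} D. Gangopadhyay, D. Home and A. Sinha Roy, Phys. Rev. A {\bf 88}, 022115 (2013).
\bibitem{groth} K. M. Groth, J. Ioannou-Nikolaides, D. J. Koskinen and M. Ahlers, arXiv:2504.05375.
\bibitem{formaggio} J. A. Formaggio, D. I. Kaiser, M. M. Murskyj and T. E. Weiss, Phys. Rev. Lett. {\bf 117}, 050402 (2016).
\bibitem{gs} D. Gangopadhyay and A. Sinha Roy, Eur. Phys. J. C {\bf 77}, 260 (2017).
\bibitem{naikoo} J. Naikoo, A. K. Alok, S. Banerjee and S. Uma Sankar, Phys. Rev. D {\bf 99}, 095001 (2019).
\bibitem{jalal} A. Jalal, S. M. Fazeli and M. M. Ettefaghi, arXiv:2606.15717.
\bibitem{hajipour} M. M. Ettefaghi and H. Hajipour, arXiv:2610.34832.
\bibitem{blasone} M. Blasone, F. Illuminati, L. Petruzziello, K. Simonov and L. Smaldone, arXiv:2610.00439.
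\bibitem{das} R. N. Das, A. Kundu and N. C. Sarkar, arXiv:2610.33429.
\bibitem{abboud} N. Abboud, Y. Guan, B. Bradlyn and J. Noronha, arXiv:2604.09772.
\bibitem{source} M. M. Ettefaghi, R. Ramezani Arani and Z. S. Tabatabaei Lotfi, {\it Gravitational effects on quantum coherence in neutrino oscillation}, arXiv:2204.12314.
\bibitem{rong} {\it Interpreting quantum coherence of neutrinos in asymptotically flat spacetimes via effective distances: Solution to the paradoxes of the Leggett-Garg inequality and quantum information quantities}, arXiv:2609.19198.
\bibitem{fritz} T. Fritz, New J. Phys. {\bf 12}, 083055 (2010).
\bibitem{sakuldee} F. Sakuldee and {\L}. Cywi\'nski, arXiv:2111.14694.
\end{thebibliography}

\end{document}
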